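\documentclass[11pt,oneside]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bx{\boldsymbol x}
\newcommand\hx{\hat{\boldsymbol x}}
\newcommand\bn{\boldsymbol n}
\newcommand\bw{\boldsymbol w}
\newcommand\bA{\boldsymbol A}
\newcommand\bE{\boldsymbol E}
\newcommand\bH{\boldsymbol H}
\newcommand\bX{\boldsymbol X}
\newcommand\bY{\boldsymbol Y}
\newcommand\In{\mathrm{inc}}
\newcommand\Sc{\mathrm{scat}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Scalar Proof of the Decoupled Potential Theorem\\
for Electromagnetic Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vico, Ferrando, Greengard and Gimbutas showed that the field scattered by a
perfect conductor of any genus can be recovered, at every frequency
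$\omega\ge0$, from two independent boundary value problems for the vector and
scalar potentials. We give a short proof of their theorem, including the
existence, uniqueness and static limit of the potentials. The only boundary
value problems taken as known are the classical scalar Dirichlet and Neumann
problems. The proof rests on the product $u\nabla h$, where $u$ is harmonic and
$h$ is the equilibrium potential of the conductor. It leads to an equation of
the second kind for one scalar function and finitely many constants. No vector
layer potentials, coupling parameter or classification of harmonic vector fields
is needed.
\end{abstract}

\section{Introduction}

This paper concerns a time-harmonic electromagnetic wave that strikes a perfect
conductor $D$. As in \cite{CK1}, $D\subset\bbR^3$ is a bounded open set with
$C^2$ boundary and connected exterior $\Omega=\bbR^3\setminus\overline D$. The
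components $\partial D_1,\dots,\partial D_N$ of the boundary may have any genus,
and the unit normal $\bn$ points into $\Omega$. We take the time dependence
$e^{-i\omega t}$, put $k=\omega\sqrt{\epsilon\mu}$, and write $\bH$ for
$\sqrt{\mu/\epsilon}$ times the magnetic field. Maxwell's equations then read
\begin{equation}\label{maxwell}
\nabla\times\bE=ik\bH,\qquad \nabla\times\bH=-ik\bE,\qquad
\nabla\cdot\bE=\nabla\cdot\bH=0 .
\end{equation}
Given an incoming field, one looks for a solution $\bE^{\Sc},\bH^{\Sc}$ in
$\Omega$ such that
\begin{equation}\label{pec}
\bn\times\bE^{\Sc}=-\bn\times\bE^{\In},\qquad
\bn\cdot\bH^{\Sc}=-\bn\cdot\bH^{\In}\qquad\text{on }\partial D
\end{equation}
and, as $r=|\bx|\to\infty$, uniformly in $\hx=\bx/r$,
\begin{equation}\label{silver}
\bH^{\Sc}\times\hx-\bE^{\Sc}=o(1/r)\quad(k>0),\qquad\quad
\bE^{\Sc},\bH^{\Sc}=o(1)\quad(k=0).
\end{equation}
At $k=0$ these conditions leave free the charge on each conductor and the
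magnetic flux through each hole. The static solution of interest is the limit
as $k\to0$.

\subsection{Boundary conditions on the potentials}

Two solutions $\bA,\phi$ of the Helmholtz equation generate the fields
\begin{equation}\label{fields}
\bE=ik\bA-\nabla\phi,\qquad \bH=\nabla\times\bA ,
\end{equation}
where $\bA$ is the physical vector potential divided by $\sqrt{\epsilon\mu}$.
These fields solve (\ref{maxwell}) if the potentials are in the Lorenz gauge,
\begin{equation}\label{lorenz}
\nabla\cdot\bA=ik\phi .
\end{equation}
Vico, Ferrando, Greengard and Gimbutas \cite{DPIE} determine $\bA^{\Sc}$ from
$\bA^{\In}$ alone, and $\phi^{\Sc}$ from $\phi^{\In}$ alone, through two
\emph{modified Dirichlet problems}. Their main result \cite[Theorem 12]{DPIE}
says that, for every $k\ge0$, the two solutions inherit the Lorenz gauge and
generate the scattered field.

Most of the work lies in showing that the two problems are well posed down to
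$k=0$. In \cite{DPIE}, following the tradition of \cite{Werner,CK1},
$\bA^{\Sc}$ is written as a sum of four layer potentials and $\phi^{\Sc}$ as a
sum of two more. The jump relations give a system with a noncompact part, which
is controlled by a small coupling parameter. Injectivity of the representation
is a further result, taken from \cite{CK1}. Uniqueness is treated in four cases,
and the static ones use the capacitance matrix and the description of the
harmonic Dirichlet fields. The later work on these two problems that we know,
such as \cite{VGOR,ORC}, is devoted to discretization and preconditioning. For
the fields themselves, the static limit is known on much rougher domains, by
weighted Sobolev space methods \cite{OP}.

\begin{remark}
The closest relatives of our argument are the ``field-only'' methods, which treat
each Cartesian component of $\bE$ as a scalar wave and impose $\nabla\cdot\bE=0$
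on the boundary through the mean curvature. The normal component is used as an
unknown in \cite{Sun}, and a scalar boundary equation is derived in \cite{FPT},
with an analysis for spheres. Well-posedness for $k>0$ on $C^{2,\alpha}$ surfaces
is proved in \cite{BPT,PT}, using vector densities and Calder\'on regularization.
On smooth compact manifolds, the map from a normal field to the boundary
divergence of its harmonic extension is, up to Hodge duality, one of the elliptic
pseudodifferential operators of Raulot and Savo \cite{RS}.
\end{remark}

\subsection{A scalar reduction}

The total vector potential has to be normal to $\partial D$, and its divergence is
prescribed there. Let $h$ be the decaying harmonic function equal to $1$ on
$\partial D$, and let $u$ be any harmonic function. Then $u\nabla h$ is normal to
$\partial D$, and
\[
\nabla\cdot(u\nabla h)=\frac{\partial h}{\partial n}\,\frac{\partial u}{\partial n}
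\quad\text{on }\partial D,\qquad\qquad
\Delta(u\nabla h)=2(\nabla^2h)\nabla u\quad\text{in }\Omega,
\]
where $\nabla^2h$ is the Hessian. By the first identity, prescribing the
divergence is a scalar Neumann problem for $u$. The second involves only first
derivatives of $u$. The Dirichlet correction that turns a cutoff of $u\nabla h$
into a solution of the Helmholtz equation is therefore a compact perturbation.
Existence and stability then follow from uniqueness, which we obtain in all four
cases from one energy identity.

Section \ref{sec:prel} states the scalar facts that we use. Section
\ref{sec:theory} solves the modified Dirichlet problems, and Section
\ref{sec:main} proves the main theorem. The new step is the existence proof in
Section \ref{sec:exist}. The energy argument for $k>0$, and the idea of deducing
the gauge from scalar uniqueness, come from \cite{DPIE,CK1}. Extending a normal
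curl-free field by zero, as we do at $k=0$, is also a standard device; see
\cite{ABDG}.

\section{Preliminaries}\label{sec:prel}

A \emph{Helmholtz potential} is a scalar or vector solution of
$\Delta u+k^2u=0$, with $k=0$ allowed. Incoming potentials are given on a
bounded open neighborhood $U$ of $\partial D$. We fix a ball
$B\supset\overline U$ and functions $\chi_j\in C_c^\infty(U)$ with disjoint
supports such that $\chi_j=1$ near $\partial D_j$, and we put $\chi=\sum_j\chi_j$.
We also fix exponents
\[
0<\alpha<\beta<1,\qquad 3/(1-\beta)<p<\infty .
\]
The norm of $C^{m,\gamma}$, on $\overline\Omega$ or on $\partial D$, is written
$\|\cdot\|_{m,\gamma}$. For vector fields in $\Omega$ we set
\[
\|\bA\|_*=\|\bA\|_{0,\alpha}+\|\nabla\cdot\bA\|_{0,\alpha}
+\|\nabla\times\bA\|_{0,\alpha}.
\]
The divergence theorem will be applied to fields that are smooth in $\Omega$ and,
together with their divergence, continuous up to $\partial D$. This is justified
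as usual by parallel surfaces.

\subsection{Radiation conditions}

\begin{definition}
A function that is a Helmholtz potential outside some ball is \emph{outgoing} if
\begin{equation}\label{outgoing}
u=O(1/r),\qquad \nabla u=ik\hx u+O(1/r^2).
\end{equation}
A vector field is outgoing if its Cartesian components are.
\end{definition}

We recall some standard facts \cite[Chapters 3 and 4]{CK1}; for $k=0$ they follow
from the expansion in spherical harmonics. For $k>0$, (\ref{outgoing}) is
equivalent to the Sommerfeld condition, and for vector fields to
\begin{equation}\label{vecrad}
(\nabla\times\bA)\times\hx+\hx\,\nabla\cdot\bA-ik\bA=o(1/r).
\end{equation}
For $k=0$ it is equivalent to $u\to0$, and a harmonic function that is $o(r)$
differs from an outgoing one by a constant. Thus (\ref{outgoing}) agrees with the
radiation conditions of \cite{DPIE}. Derivatives of outgoing functions are
outgoing, and an outgoing Helmholtz potential in all of $\bbR^3$ is zero.
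Rellich's lemma states that, for $k>0$, a Helmholtz potential in $\Omega$ vanishes
if $\int_{r=R}|u|^2ds\to0$ as $R\to\infty$.

\subsection{Scalar boundary value problems}

We take two classical results as known. Both hold for every $0<\gamma<1$; see
\cite[Section 3.2]{CK2} for $k>0$ and \cite[Chapter 6]{DLM} for $k=0$.

\begin{itemize}
\item[(D)] Fix $k\ge0$. Each $f\in C^{1,\gamma}(\partial D)$ is the boundary value
of exactly one outgoing Helmholtz potential $u\in C(\overline\Omega)$, and
$\|u\|_{1,\gamma}\le C\|f\|_{1,\gamma}$.
\item[(N)] Each $f\in C^{0,\gamma}(\partial D)$ is the normal derivative of exactly
one decaying harmonic function $u\in C^{1,\gamma}(\overline\Omega)$, and
$\|u\|_{1,\gamma}\le C\|f\|_{0,\gamma}$.
\end{itemize}

Let $L^p$ stand for $L^p(\Omega\cap B)$, with functions extended by zero, and let
$g_k=e^{ikr}/(4\pi r)$. For $F\in L^p$ the volume potential $g_k*F$ is outgoing.
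By H\"older's inequality and the choice of $p$, its norm in $C^{1,\beta}(\bbR^3)$
is at most $C\|F\|_{L^p}$. Subtracting the solution of (D) with the same boundary
values, we obtain the unique outgoing solution $w=G_kF$ of
\[
(\Delta+k^2)w=-F\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial D .
\]

\begin{lemma}\label{lem:green}
The bounded operator $G_k:L^p\to C^{1,\beta}(\overline\Omega)$ depends
continuously on $k\in[0,\infty)$ in the operator norm.
\end{lemma}

\begin{proof}
This is a classical scalar fact. Appendix \ref{app} derives it from (D).
\end{proof}

Suppose that $b\in C(\overline\Omega)$ is smooth in $\Omega$, vanishes outside
$B$, and has $\Delta b\in L^p$. Then
\begin{equation}\label{Pk}
P_kb=b+G_k(\Delta+k^2)b
\end{equation}
is an outgoing Helmholtz potential with the same boundary values as $b$. On vector
fields, $G_k$ and $P_k$ act componentwise.

\section{Well-Posedness for the Decoupled Potentials}\label{sec:theory}

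\subsection{The modified Dirichlet problems}

We call a pair $(\bA,\phi)$ \emph{admissible} if both members are outgoing
Helmholtz potentials in $\Omega$ and $\bA$, $\nabla\cdot\bA$, $\nabla\times\bA$,
$\phi$ extend continuously to $\overline\Omega$. The following is
\cite[Definition 6]{DPIE}, written in terms of the total potentials.

\begin{definition}\label{def:scat}
Let $\bA^{\In},\phi^{\In}$ be bounded Helmholtz potentials in $U$. The
\emph{scattered potentials} are an admissible pair $(\bA^{\Sc},\phi^{\Sc})$ for
which $\bA=\bA^{\In}+\bA^{\Sc}$ and $\phi=\phi^{\In}+\phi^{\Sc}$ satisfy
\begin{align}
\phi|_{\partial D_j}&=V_j, &
\int_{\partial D_j}\frac{\partial\phi}{\partial n}\,ds&=0,\label{bcs}\\
\bn\times\bA|_{\partial D_j}=\mathbf 0,\qquad
\nabla\cdot\bA|_{\partial D_j}&=v_j, &
\int_{\partial D_j}\bn\cdot\bA\,ds&=0,\label{bcv}
\end{align}
for $j=1,\dots,N$, with constants $V_j,v_j$ that are not prescribed.
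\end{definition}

By (D), the first condition in (\ref{bcs}) puts $\phi^{\Sc}$ in
$C^{1,\beta}(\overline\Omega)$, so the second makes sense. No gauge condition is
assumed in this section. Setting one of the two potentials to zero therefore gives
the results below for each problem separately.

\subsection{Uniqueness}

\begin{thm}\label{thm:uniq}
Let $k\ge0$. An admissible pair $(\bA,\phi)$ that satisfies (\ref{bcs}) and
(\ref{bcv}) is zero.
\end{thm}

\begin{proof}
Put
$\bX=\overline\bA\times(\nabla\times\bA)+\overline\bA\,\nabla\cdot\bA
+\overline\phi\,\nabla\phi$. On $\partial D_j$ we have
$\bn\cdot\bX=v_j\,\bn\cdot\overline\bA+\overline{V_j}\,\partial\phi/\partial n$,
which has integral zero. At infinity, (\ref{outgoing}) gives
$\hx\cdot\bX=ik(|\bA|^2+|\phi|^2)+O(r^{-3})$. Integrating $\nabla\cdot\bX$ over
$\Omega_R=\Omega\cap\{r<R\}$, we find
\begin{multline}\label{energy}
\int_{\Omega_R}\Big(|\nabla\times\bA|^2+|\nabla\cdot\bA|^2+|\nabla\phi|^2
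-k^2|\bA|^2-k^2|\phi|^2\Big)dv\\
=ik\int_{r=R}\big(|\bA|^2+|\phi|^2\big)ds+O(1/R).
\end{multline}
If $k>0$, take imaginary parts and apply Rellich's lemma.

If $k=0$, (\ref{energy}) shows that $\nabla\times\bA$, $\nabla\cdot\bA$ and
$\nabla\phi$ vanish. Since $\phi$ decays, $\phi=0$. Extend $\bA$ by zero into $D$.
Because $\bn\times\bA=\mathbf 0$, the extension is curl-free in $\bbR^3$ as a
distribution. It is therefore the gradient of a Lipschitz function $q$ on $\bbR^3$,
whatever the genus of $\partial D$. This function is locally constant in $D$, hence
constant on each $\partial D_j$. In $\Omega$ it is harmonic and $O(\log r)$, so it
is outgoing once a constant is subtracted. Its fluxes are those of $\bA$, which
vanish. Thus $(\mathbf 0,q)$ satisfies the hypotheses of the theorem, and the
conclusion just reached for $\phi$ gives $q=0$ in $\Omega$. Hence $\bA=\mathbf 0$.
\end{proof}

\subsection{Existence and stability}\label{sec:exist}

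We first construct a normal field with prescribed divergence on the boundary. The
construction does not involve $k$.

\begin{lemma}\label{lem:lift}
There is a linear map $L$, from $C^{0,\alpha}(\partial D)$ to vector fields that are
smooth in $\Omega$ and vanish outside $B$, such that
\begin{itemize}
\item[(i)] $\|L\sigma\|_*+\|\Delta L\sigma\|_{L^p}\le C\|\sigma\|_{0,\alpha}$;
\item[(ii)] $\bn\times L\sigma=\mathbf 0$ and $\nabla\cdot L\sigma=\sigma$ on
$\partial D$;
\item[(iii)] if $L\sigma$ vanishes on $\partial D$, then $\sigma=0$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h$ solve (D) with $k=0$ and $f=1$. By the maximum principle $h<1$ in
$\Omega$, and Hopf's boundary point lemma \cite[Lemma 3.4]{GT} gives
$\partial h/\partial n<0$ on $\partial D$. So on $\partial D$ the field $\nabla h$
is normal and nowhere zero.

Let $d$ be the distance from $\bx\in\Omega$ to $\partial D$. On the ball of radius
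$d$ about $\bx$, the harmonic field $\nabla h-\nabla h(\bx)$ is $O(d^\gamma)$ for
any fixed $\gamma<1$, by (D). The interior gradient estimate gives
$|\nabla^2h(\bx)|\le Cd^{\gamma-1}$. Taking $\gamma>1-1/p$, we see that
$\nabla^2h\in L^p(\Omega\cap B)$.

Given $\sigma$, let $u$ solve (N) with $f=\sigma/(\partial h/\partial n)$, so that
$\|u\|_{1,\alpha}\le C\|\sigma\|_{0,\alpha}$. Define
\[
L\sigma=\chi u\,\nabla h .
\]
Since $u$ and $h$ are harmonic,
\begin{gather*}
\nabla\cdot L\sigma=\nabla(\chi u)\cdot\nabla h,\qquad
\nabla\times L\sigma=\nabla(\chi u)\times\nabla h,\\
\Delta L\sigma=2(\nabla^2h)\nabla(\chi u)
+(2\nabla\chi\cdot\nabla u+u\Delta\chi)\nabla h .
\end{gather*}
These formulas give (i) and (ii). If $L\sigma$ vanishes on $\partial D$, so does
$u$. Then $u=0$ by (D), and $\sigma=0$.
\end{proof}

\begin{thm}\label{thm:exist}
For every $k\ge0$ the scattered potentials exist and are unique. For
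$0\le k\le k_{\max}$,
\begin{equation}\label{bound}
\|\bA^{\Sc}\|_*+\|\phi^{\Sc}\|_{1,\alpha}
\le C\sup_U\big(|\bA^{\In}|+|\phi^{\In}|\big),
\end{equation}
where $C$ depends only on $D$, $U$, $\alpha$ and $k_{\max}$. If the incoming
potentials vary continuously with $k$ in the norm on the right, then the scattered
potentials do so in the norm on the left.
\end{thm}

\begin{proof}
Uniqueness follows from Theorem \ref{thm:uniq}. For $z=(\sigma,v,V)$ in
$Z=C^{0,\alpha}(\partial D)\times\bbC^N\times\bbC^N$, put
\[
\bA_z=P_kL\sigma,\qquad \phi_z=P_k\sum_jV_j\chi_j .
\]
This pair is admissible, and it already satisfies $\bn\times\bA_z=\mathbf 0$ and
$\phi_z=V_j$ on $\partial D_j$. We collect the other three conditions in the
operator $T_k:Z\to Z$,
\[
T_kz=\bigg(\Big(\nabla\cdot\bA_z-\sum_jv_j\chi_j\Big)\Big|_{\partial D},\ \
\Big\{\int_{\partial D_j}\bn\cdot\bA_z\,ds\Big\}_{j},\ \
\Big\{\int_{\partial D_j}\frac{\partial\phi_z}{\partial n}\,ds\Big\}_{j}\bigg).
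\]
By (\ref{Pk}) and Lemma \ref{lem:lift}(ii),
\[
\nabla\cdot\bA_z=\sigma+\nabla\cdot G_k(\Delta+k^2)L\sigma\qquad\text{on }\partial D .
\]
By Lemma \ref{lem:lift}(i), the last term is a bounded map of $\sigma$ into
$C^{0,\beta}(\partial D)$, which embeds compactly in $C^{0,\alpha}(\partial D)$.
The rest of $T_k-I$ has finite rank, so $T_k-I$ is compact.

If $T_kz=0$, then $\bA_z$ and $\phi_z$ vanish by Theorem \ref{thm:uniq}. Their
boundary values are $L\sigma$ and $V_j$, so $V=0$ and, by Lemma
\ref{lem:lift}(iii), $\sigma=0$. The first component of $T_kz=0$ now gives $v=0$.
By the Fredholm alternative, $T_k$ has a bounded inverse.

Given the incoming potentials, set
\begin{equation}\label{solution}
\bA^{\Sc}=\bA_z-P_k(\chi\bA^{\In}),\qquad \phi^{\Sc}=\phi_z-P_k(\chi\phi^{\In}).
\end{equation}
Near $\partial D$ the total potentials are $\bA_z-\bw$ and $\phi_z-w$, where
$(\bw,w)=G_k(\Delta+k^2)(\chi\bA^{\In},\chi\phi^{\In})$ vanishes on $\partial D$.
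Hence (\ref{bcs}) and (\ref{bcv}) hold when we choose
\begin{equation}\label{choice}
z=T_k^{-1}\bigg(\nabla\cdot\bw|_{\partial D},\ \ 0,\ \
\Big\{\int_{\partial D_j}\frac{\partial w}{\partial n}\,ds\Big\}_{j}\bigg).
\end{equation}

By Lemma \ref{lem:green}, $T_k$ is norm continuous in $k\ge0$, and therefore so is
$T_k^{-1}$. Thus (\ref{solution}) and (\ref{choice}) define a bounded linear map,
norm continuous in $k$, from $(\chi\bA^{\In},\chi\phi^{\In})$ in the $C^2$ norm to
$(\bA^{\Sc},\phi^{\Sc})$ in the norm of (\ref{bound}). Interior estimates bound the
$C^3$ norm of these data by the right side of (\ref{bound}), uniformly for
$k\le k_{\max}$. This proves (\ref{bound}). It also shows, by the Arzel\`a--Ascoli
theorem, that uniform convergence of the incoming potentials implies $C^2$
convergence of the data. The last assertion follows.
\end{proof}

\section{From the potentials to the scattered field}\label{sec:main}

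Two elementary facts connect the preceding section with Maxwell's equations.
First, let $\bA,\phi$ be any Helmholtz potentials and put
$\psi=\nabla\cdot\bA-ik\phi$. Since
$\nabla\times\nabla\times\bA=\nabla\nabla\cdot\bA+k^2\bA$, the fields
(\ref{fields}) satisfy
\begin{equation}\label{defect}
\nabla\times\bE=ik\bH,\qquad \nabla\times\bH+ik\bE=\nabla\psi,\qquad
\nabla\cdot\bE=ik\psi,\qquad \nabla\cdot\bH=0 .
\end{equation}
Second, a curl has no flux. If $\bY$ is smooth in $\Omega\cap U$ and
$\nabla\times\bY$ is continuous up to $\partial D$, then
\begin{equation}\label{noflux}
\int_{\partial D_j}\bn\cdot\nabla\times\bY\,ds
=-\int_\Omega\nabla\chi_j\cdot\nabla\times\bY\,dv=0,
\end{equation}
because $\nabla\chi_j$ is curl-free and vanishes near $\partial D$.

We can now prove the main theorem. Parts (a) and (b) are the statement of
\cite[Theorem 12]{DPIE}. Parts (c) and (d) are the properties by which its proof
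identifies the solution at $k=0$.

\begin{thm}\label{thm:main}
Let $k\ge0$, and let the incoming field $\bE^{\In},\bH^{\In}$ be generated by
Helmholtz potentials $\bA^{\In},\phi^{\In}$ in the Lorenz gauge. Let
$\bA^{\Sc},\phi^{\Sc}$ be the scattered potentials of Definition \ref{def:scat},
and put
\[
\bE^{\Sc}=ik\bA^{\Sc}-\nabla\phi^{\Sc},\qquad \bH^{\Sc}=\nabla\times\bA^{\Sc}.
\]
\begin{itemize}
\item[(a)] The scattered potentials are in the Lorenz gauge:
$\nabla\cdot\bA^{\Sc}=ik\phi^{\Sc}$.
\item[(b)] The fields $\bE^{\Sc},\bH^{\Sc}$ solve the scattering problem
(\ref{maxwell})--(\ref{silver}). For $k>0$ they are its only solution in
$C^1(\Omega)\cap C(\overline\Omega)$.
\item[(c)] Each conductor is neutral, and no net magnetic flux passes through any
hole. That is, for every $j$ and every closed $C^1$ curve $\ell\subset\partial D$,
\[
\int_{\partial D_j}\bn\cdot(\bE^{\In}+\bE^{\Sc})\,ds=0,\qquad
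\oint_\ell(\bA^{\In}+\bA^{\Sc})\cdot d\mathbf l=0 .
\]
If $U\supset\overline D$, then also $\int_{\partial D_j}\bn\cdot\bE^{\Sc}ds=0$.
\item[(d)] If the incoming potentials stay uniformly bounded on $U$ as $k\to0$, the
scattered potentials and fields stay bounded in $C^{0,\alpha}(\overline\Omega)$. If
the incoming potentials converge uniformly on $U$ to their values at $k=0$, the
scattered potentials and fields converge in $C^{0,\alpha}(\overline\Omega)$ to
theirs.
\end{itemize}
\end{thm}

\begin{proof}
Symbols without a superscript denote total quantities in $\Omega\cap U$. The two
identities in (c) are immediate from (\ref{bcs}) and (\ref{bcv}). If
$U\supset\overline D$, then $\bE^{\In}$ is divergence-free inside $\partial D_j$
and has no flux through it, which completes (c). Part (d) is contained in Theorem
\ref{thm:exist}.

For (a), let $\psi=\nabla\cdot\bA^{\Sc}-ik\phi^{\Sc}$. This is an outgoing
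Helmholtz potential, continuous in $\overline\Omega$. The incoming potentials
satisfy (\ref{lorenz}), so $\psi=\nabla\cdot\bA-ik\phi$ in $\Omega\cap U$. In
particular $\psi$ equals the constant $v_j-ikV_j$ on $\partial D_j$, and (D) gives
$\psi\in C^1(\overline\Omega)$. By (\ref{defect}),
$\nabla\times\bH=\nabla\psi-ik\bE$, which is continuous up to $\partial D$. Hence
(\ref{noflux}) and (c) give
\[
\int_{\partial D_j}\frac{\partial\psi}{\partial n}\,ds
=ik\int_{\partial D_j}\bn\cdot\bE\,ds=0 .
\]
Theorem \ref{thm:uniq}, applied to $(\mathbf 0,\psi)$, shows that $\psi=0$.

For (b), Maxwell's equations now follow from (\ref{defect}). The scattered fields
are outgoing, so they decay, and
\[
-ik\bE^{\Sc}=\nabla\times\bH^{\Sc}=ik\,\hx\times\bH^{\Sc}+O(1/r^2).
\]
This proves (\ref{silver}). Both $\bA$ and $\nabla\phi$ are normal to $\partial D$,
so $\bn\times\bE=\mathbf 0$. For $\eta\in C_c^\infty(U)$, the field
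$\eta\bH-\bA\times\nabla\eta$ is divergence-free in $\Omega$ and has normal
component $\eta\,\bn\cdot\bH$ on $\partial D$. Thus
$\int_{\partial D}\eta\,\bn\cdot\bH\,ds=0$ for all $\eta$, and $\bn\cdot\bH=0$.
This proves (\ref{pec}).

Finally, let $k>0$ and let $\bE',\bH'$ be the difference of two solutions. Then
$\bE'$ is a divergence-free Helmholtz potential, normal to $\partial D$. It
satisfies (\ref{vecrad}) by (\ref{silver}), and its fluxes vanish by
(\ref{noflux}), since $\bE'=(i/k)\nabla\times\bH'$. Theorem \ref{thm:uniq},
applied to $(\bE',0)$, gives $\bE'=\mathbf 0$, and hence $\bH'=\mathbf 0$.
\end{proof}

\section{Conclusions}

We have derived the decoupled potential theorem from the scalar Dirichlet and
Neumann problems, for classical solutions on $C^2$ boundaries of any genus and for
all $k\ge0$. One uniqueness theorem serves three purposes: it inverts $T_k$, it
gives the Lorenz gauge, and it identifies the scattered field. Using $\nabla h$ in
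place of the unit normal keeps curvature out of the argument, so no further
smoothness of the boundary is required.

Applying $T_k$ involves solving scalar boundary value problems, so we do not
propose it as a numerical method. The invertibility of the particular integral
equations of \cite{DPIE}, and the estimates given there for arbitrary H\"older
boundary data, are separate results that we have neither used nor reproved.

\appendix

\section{Continuity of the scalar Green operator}\label{app}

\noindent\textbf{Proof of Lemma \ref{lem:green}.}
We use the familiar cutoff construction of scattering theory (compare \cite{LP}).
Fix $\kappa\ge0$, and let $k\ge0$ with $\delta=|k-\kappa|\le1$. For $F\in L^p$ put
$w=G_\kappa F$. The function $(1-\chi)w$, extended by zero into $D$, is outgoing
with wavenumber $\kappa$. It therefore equals $g_\kappa*f$, where
\[
f=-(\Delta+\kappa^2)\big((1-\chi)w\big)
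=(1-\chi)F+2\nabla\chi\cdot\nabla w+w\Delta\chi,
\qquad \|f\|_{L^p}\le C\|F\|_{L^p}.
\]
The kernel $g_k-g_\kappa=\frac{i}{4\pi}\int_\kappa^ke^{itr}dt$ and its derivatives
up to second order are bounded by $C\delta(1+1/r)$. By H\"older's inequality,
$y=(g_k-g_\kappa)*f$ and its derivatives up to second order are bounded on $\bbR^3$
by $C\delta\|F\|_{L^p}$.

Define $Q_kF=w+(1-\chi)y$ in $\Omega$, so that $\|Q_k-G_\kappa\|\le C\delta$. This
function vanishes on $\partial D$ and equals $g_k*f$ outside $B$, so it is outgoing
with wavenumber $k$. Moreover,
\[
-(\Delta+k^2)Q_kF=F+M_kF,\qquad
M_kF=(\kappa^2-k^2)w-(\Delta+k^2)\big((1-\chi)y\big).
\]
The first equation shows that $M_kF$ vanishes outside $B$, and the second that
$\|M_kF\|_{L^p}\le C\delta\|F\|_{L^p}$. By uniqueness, $Q_k=G_k(I+M_k)$. For small
$\delta$ we therefore have $G_k=Q_k(I+M_k)^{-1}$, which tends to $G_\kappa$ in norm
as $\delta\to0$. \qed

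\end{document}
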